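\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs,bm,slashed}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Null-plane quantum electrodynamics at all orders of causal perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivalence between null-plane and instant quantum electrodynamics beyond the second order. With a photon mass as infrared regulator, we construct at every order a unitary and causal scattering operator in the null-plane gauge. It acts on the physical Fock space, and its switching function depends on $x^+$ only. In the Fock vacuum, its interacting fields have exactly the Wightman functions of the covariant theory, without an adiabatic limit in $x^+$. We then study the normalization terms, which contain arbitrary distributions of the longitudinal momenta. For massive and for massless photons we prove that, within light-front power counting, Lorentz invariance of the $2\to2$ and $2\to3$ amplitudes fixes all of them, at every order, once the masses and the charge are given.
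\end{abstract}

\maketitle

\section{Introduction}

Quantum electrodynamics (QED) is the usual testing ground for a new formulation of field theory, and so it has been for the front form of dynamics, introduced by Dirac in 1949 \cite{Dirac}, in which the states are given on null planes of constant $x^+$. Null-plane QED goes back to Chang and Ma \cite{ChangMa} and to Kogut and Soper \cite{KogutSoper}, and its version with a massive photon to Soper \cite{Soper} and Yan \cite{Yan}. Two questions have accompanied it since then.

The first is its equivalence with instant dynamics. Yan \cite{Yan}, Ten Eyck and Rohrlich \cite{TenEyck}, and Ligterink and Bakker \cite{Ligterink} compared the two sets of diagrams; see also Ref.~\cite{Mannheim}. Paston and Franke \cite{PF} compared the regularized series at all orders, with the Mandelstam-Leibbrandt propagator. For gauge theories they met counterterms of arbitrarily high degree in the fields, and the subsequent construction of Ref.~\cite{PFP} relies on a special regularization with unphysical fields. Polyzou \cite{Polyzou} proved a nonperturbative equivalence, assuming that the theory exists and making no use of the free Fock space. Whether the Fock vacuum may be taken as the interacting vacuum is part of this question \cite{HP,Collins}.

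The second is uniqueness. Light-front power counting allows counterterms that contain unknown \emph{functions} of the longitudinal momenta. Wilson \emph{et al.} \cite{Wilson} expected that no new parameters would survive once the symmetries are restored. Low-order calculations support this \cite{Burkardt,Perry}, but we know of no proof at all orders.

Causal perturbation theory (CPT) \cite{EG,Scharf} is well suited to both questions, because it needs no ultraviolet cutoff. Acevedo and Pimentel \cite{AP1} applied its null-plane version to QED. They showed that, at second order, the normalization terms can be chosen so that M{\o}ller scattering, Compton scattering and vacuum polarization agree with instant dynamics. In Ref.~\cite{AP2} they enlarged the Fock space with unphysical photons and ghosts, and concluded that the gauge terms of the photon commutator drop out of the physical matrix elements at any order. In Ref.~\cite{AP3} they studied the interacting fields. The argument of Ref.~\cite{AP2} works up to total divergences, to be discarded in the adiabatic limit. It does not provide a unitary operator on the physical Fock space, nor does it determine the normalization functions at higher orders.

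Here we prove two results, both in the sense of formal power series. Theorem~1 constructs the null-plane scattering operator on the physical Fock space at all orders, and shows that its Wightman functions in the Fock vacuum are exactly the covariant ones. It requires a photon mass $\mu>0$, which may be arbitrarily small; we shall see that for $\mu=0$ even the first-order operator does not exist. Theorem~2, valid also for $\mu=0$, shows that Lorentz invariance of the amplitudes removes all the functional freedom allowed by transverse power counting. For that class of counterterms it proves, in QED, the expectation of Ref.~\cite{Wilson}.

The free fields are introduced in Sec.~\ref{sec:fields} and the inductive step of null-plane CPT in Sec.~\ref{sec:cpt}. Theorem~1 is proved in Sec.~\ref{sec:all}. Theorem~2 is proved in Sec.~\ref{sec:norm}, which can be read independently. Sec.~\ref{sec:concl} discusses their scope.

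\section{Quantized field operators}\label{sec:fields}

We use $x^2=2x^+x^--x_\perp^2$ and write $t=x^+$, $\bm x=(x^-,x^\perp)$, $\bm p=(p_-,p_\perp)$ and $d\Gamma=\Theta(p_-)d^3\bm p/2p_-$. The null vector $\eta$ satisfies $\eta p=p_-$. The electron has mass $m$, the photon has mass $\mu<m$, and $j^a=\no{\overline\psi\gamma^a\psi}$.

For $\mu>0$ the physical Fock space $\mathcal F$, with vacuum $\Omega$, is that of the Dirac field $\psi$ and the Proca field $B_a$. The potential in the null-plane gauge is \cite{Soper,Yan}
\begin{equation}\label{A}
A_a=B_a+\partial_a\phi\ ,\qquad \phi=-\partial_-^{-1}B_-\ ,\qquad A^+=0\ .
\end{equation}
In the language of string-localized fields, $\phi$ is an escort field \cite{Mund}. The inverse derivative acts mode by mode. It needs no prescription, because on either mass shell
\begin{equation}\label{gap}
1/p_-\leq 2p_+/\mu^2\ .
\end{equation}
The polarization vectors of $A$ are
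\begin{equation}\label{pol}
\varepsilon_i^a=\big(0;\,\delta_i^\perp;\,k^i/k_-\big)\quad(i=1,2)\ ,\qquad \varepsilon_0^a=-\mu\eta^a/k_-\ ,
\end{equation}
and its commutator carries the tensor $g_{ab}-(k_a\eta_b+\eta_ak_b)/k_-$. For $\mu=0$ the third polarization is absent and $A$ is the field of Ref.~\cite{AP1}. As there, the first-order coupling is $ie\,j^aA_a$. We put
\begin{equation}\label{H1}
H_1(t)=-\int d^3\bm x\,j^a(t,\bm x)A_a(t,\bm x)\ .
\end{equation}

Let us see why a regulator is needed. \emph{If $\mu=0$ and $G\in C_c^\infty(\mathbb R^4)$ is not zero, then $\int d^4x\,G\,j^aA_a\,\Omega$ has infinite norm.} Indeed, parametrize the light cone by $k_+$ and $k_\perp$, so that $d\Gamma=dk_+d^2k_\perp/2k_+$. For $k_\perp\to0$ the wave function of this state is proportional to
\begin{equation}
\widehat G(p+p'+k)\left[\overline u(p)\gamma^+v(p')\,\frac{2k_+k^i}{k_\perp^2}+O(1)\right] .
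\end{equation}
The integral of its square over $k_\perp$ diverges logarithmically, unless $\widehat G(p+p'+k_+\eta)$ vanishes for all $p$, $p'$ and $k_+>0$. These arguments fill an open set and $\widehat G$ is entire, so this would force $G=0$. Related difficulties of lightlike strings for massless fields are discussed in Ref.~\cite{Gass}. Until Sec.~\ref{sec:norm} we therefore take $\mu>0$.

\section{Null-plane causal perturbation theory}\label{sec:cpt}

We switch the interaction with a real function $g\in C_c^\infty(\mathbb R)$ of the null-plane time alone:
\begin{equation}\label{S}
S(g)=1+\sum_{n\geq1}\frac1{n!}\int dt_1\cdots dt_n\,T_n(t_1,\ldots,t_n)\,g(t_1)\cdots g(t_n)\ ,\qquad T_1=-ieH_1\ .
\end{equation}
The requirements are translation invariance, unitarity, stability of the vacuum, $S(g)\Omega=\Omega$, and causality:
\begin{equation}\label{caus}
T(X\cup Y)=T(X)T(Y)\quad\text{if all the times in $X$ are later than those in $Y$.}
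\end{equation}
As is well known \cite{EG}, Eq.~\eqref{caus} implies
\begin{equation}\label{three}
S(g_++g+g_-)=S(g_++g)\,S(g)^{-1}S(g+g_-)
\end{equation}
whenever the support of $g_+$ is later than that of $g_-$, for arbitrary $g$. The same holds when there are several vertices, each with its own switching function.

Since we integrate over whole null planes, we must say in which sense the $T_n$ are operators. Let $P_a$ be the free momentum, $\Lambda=1+P_++P_-$, and $\mathcal D$ the common domain of all the powers of $\Lambda$. Up to constants, $\Lambda$ bounds the particle number, the momentum of each particle and, by Eq.~\eqref{gap}, each $1/p_-$. We denote by $\|f\|_N$ the $C^N$ norm of a test function.

\textbf{Definition:} \emph{A distribution $F(t_1,\ldots,t_n)$, with values in the sesquilinear forms on $\mathcal D$, is regular if it commutes with $P_-$ and $P_\perp$, obeys $[P_+,F]=-i\sum_j\partial_{t_j}F$, and if for each bounded region there are $C$ and $N$ such that, for $f$ supported in it,}
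\begin{equation}\label{reg}
\|\Lambda^{-N}F(f)\Lambda^{-N}\|\leq C\|f\|_N\ .
\end{equation}

A commutator with $\Lambda$ only differentiates $f$. Moving $\Lambda^{k+N}$ through $F(f)$ we therefore obtain
\begin{equation}\label{reg2}
\|\Lambda^{k}F(f)\Lambda^{-k-2N}\|\leq C_k\|f\|_{k+2N}\ ,
\end{equation}
so that $F(f)$ maps $\mathcal D$ into itself. The product of two regular distributions in different variables is again regular. For product test functions this follows from Eq.~\eqref{reg2}, and for general ones by expansion in a Fourier series. In this class the inductive step of CPT can always be carried out. We do it in the form of an extension to coinciding times, as in Ref.~\cite{BF}.

\textbf{Lemma 1:} \emph{Suppose that the distributions of order less than $n$, for one or several kinds of vertices, are regular, causal and unitary, and that they and their adjoints annihilate $\Omega$. Then there is a $T_n$ with the same properties.}

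\emph{Proof:} Put $\tau_j=t_j-t_n$. The open sets on which $X$ is later than its complement $X^c$ cover the region $\tau\neq0$, and by Eq.~\eqref{caus} at lower orders the products $T(X)T(X^c)$ agree on their overlaps. Take a subordinate partition of unity $\chi_X(\tau)$, homogeneous of degree zero. By translation invariance, a single $N$ serves in Eq.~\eqref{reg} for all these products in the region $|\tau|\leq2$. Let $\zeta(\tau)$ be smooth, supported in $|\tau|\leq1$ and equal to one near zero, and define
\begin{equation}
f^\flat=f-\zeta(\tau)\sum_{|a|\leq N}\frac{\tau^a}{a!}\,\partial_\tau^af\big|_{\tau=0}\ ,\qquad
T_n(f)=\sum_X\big[T(X)T(X^c)\big](\chi_Xf^\flat)\ .
\end{equation}
The function $\chi_Xf^\flat$ is of class $C^N$, with norm at most $C\|f\|_{2N+1}$, and it is smooth for $\tau\neq0$. The subtraction commutes with common translations of the times. Hence $T_n$ is regular, and both it and its adjoint annihilate $\Omega$. It satisfies Eq.~\eqref{caus}, since $f^\flat=f$ when $f$ vanishes near $\tau=0$. Symmetrize it in the vertices of equal kind. The term of order $n$ of $S^\dagger S$ is then Hermitian, regular and supported at $\tau=0$, and it annihilates $\Omega$. Subtracting half of it restores unitarity. $\square$

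Lemma~1 leaves arbitrary instantaneous terms free. We now choose them so as to reproduce the covariant theory.

\section{Scattering operator at all orders}\label{sec:all}

By instant QED we mean the Epstein-Glaser theory of the coupling $j^aA^F_a$, where $A^F$ is the Feynman-gauge potential of mass $\mu$. We use three known facts.

(a) Chronological products of Wick monomials exist, with tempered and translation-invariant numerical distributions. They satisfy the causal Wick expansion, causal factorization, Poincar\'e covariance and formal unitarity \cite{EG,Duetsch}.

(b) They can be normalized so that, for submonomials $Y_l$ of $j^aA^F_a$ with charges $q_l$,
\begin{equation}\label{WI}
\partial_a^x\,T\big(j^a(x)Y_1(x_1)\cdots Y_n(x_n)\big)=\sum_lq_l\,\delta(x-x_l)\,T\big(Y_1(x_1)\cdots Y_n(x_n)\big)\ ,
\end{equation}
where $q=-1$ for $\psi$ \cite{DF,Duetsch}. This is a short-distance statement, whose proof is not affected by the photon mass; see also Ref.~\cite{LS}.

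(c) Suppose that all fields are massive and that the vertices are switched by test functions $G_i(\epsilon x)$. Then the vacuum expectation values of products of interacting fields converge in each order as $\epsilon\to0$, and the limits depend only on the numbers $G_i(0)$ \cite{EG,Duch}.

We fix any normalization that satisfies (a) and (b).

\subsection{The covariant theory on the physical Fock space}

Following St\"uckelberg, we add a free scalar field $\sigma$ of mass $\mu$. Then $B=A^F+\partial\sigma/\mu$ has the Proca two-point function. For a real $G\in C_c^\infty(\mathbb R^4)$ we consider the fields
\begin{equation}\label{Phi}
\Phi\in\{B_a,\ j^a,\ \Psi,\ \overline\Psi\}\ ,\qquad \Psi=\no{e^{ieG\sigma/\mu}}\,\psi\ .
\end{equation}
They are coupled to a compactly supported source $f$, which is always kept to first order. As in Ref.~\cite{Duetsch}, the boson legs of a Wick expansion are regarded as arbitrary smooth functions. The shift
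\begin{equation}\label{shift}
A^F\to A^F+\partial\lambda\ ,\qquad \sigma\to\sigma-\mu\lambda
\end{equation}
then respects operator products. Its invariants depend on $B$, $\psi$ and $\overline\psi$ only, so they are operators on $\mathcal F$.

\textbf{Lemma 2:} \emph{There is a Hermitian series $Z(G,f)$ of local terms, each containing a derivative of $G$, such that}
\begin{equation}\label{Sc}
S^c(G,f)=T\exp\Big\{i\int d^4x\,\big(eG\,j^aA^F_a+f\Phi+Z\big)\Big\}
\end{equation}
\emph{is invariant under Eq.~\eqref{shift}. Its first-order term at $f=0$ is $ie\int G\,j^aB_a$.}

\emph{Proof:} Suppose that invariance holds below order $n$ in $G$. By causal factorization, the variation of the term $S_n^c$ is supported where all the vertices coincide. It is therefore of the form $\int\lambda\,Q$, with $Q(x)$ a polynomial in $G$, $f$, the fields and their derivatives.

Let $G$ be constant near $x$. No vertex $Z$ then lies near $x$, and causal factorization separates these vertices from the ones at $x$. In the factor that contains $x$, the variation inserts $-ieG\,\partial_aj^a(x)$. By Eq.~\eqref{WI} this gives zero, except for a contact term with $\Psi$ or $\overline\Psi$, which cancels the variation of the exponential in Eq.~\eqref{Phi}. Thus $Q(x)=0$, and every monomial of $Q$ contains a derivative of $G$.

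Applying the shift with $\lambda=s\sigma/\mu$, $0\leq s\leq1$, we find
\begin{equation}
S_n^c[B,0]-S_n^c[A^F,\sigma]=\frac1\mu\int_0^1ds\int d^4x\ \sigma\,Q\big[A^F+s\,\partial\sigma/\mu,\,(1-s)\sigma\big]\ .
\end{equation}
We take the right-hand side as $i\int Z_n$. It is local, it contains a derivative of $G$, and adding it makes $S_n^c$ invariant. It is anti-Hermitian, because unitarity expresses $S_n^c+S_n^{c\dagger}$ through lower orders, which are already invariant. For $n=1$ this procedure replaces $A^F$ by $B$. $\square$

The interacting fields are defined by
\begin{equation}\label{bog}
S^c(G,0)^{-1}S^c(G,f)=1+i\,\Phi^c_G(f)\ .
\end{equation}
Let $G=1$ near the origin. By (c), the limits
\begin{equation}\label{W}
\mathscr W(f_1,\ldots,f_k)=\lim_{\epsilon\to0}\big(\Omega,\Phi^c_{1,G(\epsilon\cdot)}(f_1)\cdots\Phi^c_{k,G(\epsilon\cdot)}(f_k)\,\Omega\big)
\end{equation}
exist, and $Z$ does not contribute to them. They are thus the Wightman functions of the fields \eqref{Phi} in instant QED.

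\subsection{Integration over the null planes}

Take $u\in C_c^\infty(\mathbb R^3)$ real and equal to one near zero. We want to let $\epsilon\to0$ in $G_\epsilon=g(t)u(\epsilon\bm x)$ at fixed $g$. Two estimates are needed.

The first concerns the creation of particles from the vacuum. Let $G_\epsilon$ be any real family that is supported in $|x|\leq C/\epsilon$ and satisfies
\begin{equation}\label{slow}
|\partial^a\partial_-^kG_\epsilon|\leq C_{a,k}\,\epsilon^k\quad\text{for all $a$ and $k$.}
\end{equation}
The kernel of a term that only emits particles is a numerical distribution evaluated on a product of $G_\epsilon$'s and plane waves. Temperedness bounds it by $C\epsilon^{-N}(1+|P|)^N$, where $P$ is the total emitted momentum. By translation invariance, multiplying the kernel by $P_a$ amounts to differentiating the $G_\epsilon$'s. A factor $P_+$ therefore leaves the form of the bound unchanged, while a factor $P_-$ improves it by $\epsilon$. Since $2P_+P_-\geq\mu^2$, the kernel is $O(\epsilon^k|P|^{-k})$ for every $k$. The same holds for terms that only absorb particles. In particular, in each order and in each norm $\|\Lambda^k\cdot\|$,
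\begin{equation}\label{vac}
S^c(G_\epsilon,0)^{\pm1}\,\Omega\in\mathbb C\,\Omega+O(\epsilon^\infty)\ .
\end{equation}

The second estimate is a cluster property along the null plane, including its lightlike direction; compare Ref.~\cite{Driessler}.

\textbf{Lemma 3:} \emph{Let $\omega$ be a connected numerical distribution of the covariant theory. For all $L$ and $k$ there are $C$ and $N$ such that}
\begin{equation}\label{decay}
|\omega(f)|\leq C(1+R)^{-k}\|f\|_N
\end{equation}
\emph{whenever $f$ is supported in the unit ball around a configuration of Euclidean diameter $R$ with all $|x_j^+|\leq L$.}

\emph{Proof:} Only large $R$ matters. Choose three Lorentz times which, together with $x^+$, form a coordinate system. One of them has a spread of order $R$ over the configuration. It splits the points into a later set $X$ and an earlier set $Y$, with a gap of order $R$. By causal factorization and Wick's theorem, on the support of $f$ the distribution $\omega$ is a finite sum of terms
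\begin{equation}
\omega'(X)\,\omega''(Y)\prod_{l=1}^r D_{l+}(x_{i_l}-y_{j_l})\ .
\end{equation}
The $D_{l+}$ are massive positive-frequency functions or their derivatives, and $r\geq1$ because $\omega$ is connected. Let $\xi_l$ be the value of $x_{i_l}-y_{j_l}$ at the center of the ball. Then $|\xi_l^+|\leq2L$ and $|\bm\xi_l|\geq cR$. Up to a polynomial in the momenta, such a term evaluated on $f$ is
\begin{equation}
\int\prod_ld\Gamma(p_l)\,e^{-i\sum p_l\xi_l}F(p)\ ,\qquad
F(p)=(\omega'\otimes\omega'')\Big(f\,e^{-i\sum p_l(x_{i_l}-y_{j_l}-\xi_l)}\Big)\ .
\end{equation}
Derivatives with respect to $p$ bring down factors that are bounded on the support of $f$. By the translation invariance of $\omega'$, multiplication by $\sum p_l$ amounts to differentiating $f$. This sum bounds each $p_l$, since all of them lie in the forward cone. Hence $F$ and all its derivatives decrease rapidly on the mass shells, with constants of the form $CR^{N_0}\|f\|_N$, where $N_0$ depends only on $\omega'$ and $\omega''$.

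Now write $p_1\xi_1=p_{1+}\xi_1^++\bm p_1\cdot\bm\xi_1$ and integrate by parts in $\bm p_1$, using the second term as the phase. By Eq.~\eqref{gap} the derivatives of $p_{1+}$ and $1/p_{1-}$ are polynomially bounded, and there is no boundary term at $p_{1-}=0$. Each step gains a factor $1/R$, so $k+N_0$ steps give Eq.~\eqref{decay}. $\square$

\textbf{Lemma 4:} \emph{For $G_\epsilon=g(t)u(\epsilon\bm x)$ the limits}
\begin{equation}
S^0(g)=\lim_{\epsilon\to0}\frac{S^c(G_\epsilon,0)}{(\Omega,S^c(G_\epsilon,0)\Omega)}\ ,\qquad
\Phi^0_g(f)=\lim_{\epsilon\to0}\Phi^c_{G_\epsilon}(f)
\end{equation}
\emph{exist on $\mathcal D$ in each order, and products converge to the products of the limits. The series $S^0(g)$ is regular, causal and unitary, and it leaves $\Omega$ invariant.}

\emph{Proof:} The quotient is the normally ordered exponential of the connected terms that have at least one leg. Those that only emit, or only absorb, tend to zero by the first estimate.

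Consider a connected term that does both, smeared with $\varphi(t_1,\ldots,t_n)\prod_ju(\epsilon\bm x_j)$. Write $u(\epsilon\bm x)=\int d^3\bm l\,\hat u(\bm l)e^{i\epsilon\bm l\cdot\bm x}$, where $\int\hat u=1$. The term becomes an average of operators $O(\epsilon\bm l_1,\ldots,\epsilon\bm l_n)$. Up to spinors and polarization vectors, $O(\bm l)$ has the kernel
\begin{equation}
\delta^3\Big(\sum_j(\bm k_j+\bm l_j)\Big)\,\widetilde\omega_\varphi(k_1+\bm l_1,\ldots,k_n+\bm l_n)\ .
\end{equation}
Here $k_j$ is the external momentum at the vertex $j$, and $\widetilde\omega_\varphi$ is the Fourier transform of $\omega\varphi$ at $\bm x_n=0$. Summing Eq.~\eqref{decay} over a lattice of balls shows that $\widetilde\omega_\varphi$ is continuous and bounded by $C\|\varphi\|_N(1+|k|)^N$. Moreover, for $r\geq1$ and large $N$,
\begin{equation}\label{fiber}
\sup_{\bm P}\int\prod_{l=1}^rd\Gamma(p_l)\,\delta^3\Big(\sum_l\bm p_l-\bm P\Big)\Lambda^{-N}<\infty\ ,
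\end{equation}
because the delta function removes one integration and leaves a factor $1/2p_-\leq\Lambda/\mu^2$. The Hilbert-Schmidt bound at fixed total momentum then gives, with a larger $N$,
\begin{equation}
\|\Lambda^{-N}O(\bm l)\Lambda^{-N}\|\leq C\|\varphi\|_N(1+|\bm l|)^N\ .
\end{equation}
This operator is strongly continuous in $\bm l$. On continuous wave functions of compact support that follows by dominated convergence, and on all others from the bound. Both properties pass to normally ordered products, whose kernels are tensor products. So Eq.~\eqref{reg} holds uniformly in $\epsilon$, with strong convergence as $\epsilon\to0$.

A commutator with $\Lambda$ differentiates $\varphi$ or replaces one $u$ by $\epsilon\,\partial_-u$. Hence Eq.~\eqref{reg2} also holds uniformly and with strong convergence, and products converge. The limit is regular, and both $S^0(g)$ and its adjoint fix $\Omega$. At finite $\epsilon$ the quotient is unitary and causal up to scalar factors, because a point with larger $x^+$ is never in the past of one with smaller $x^+$. Applying these relations to $\Omega$ shows that the factors tend to one.

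Finally, in a connected term that contains $f$ one point stays in a compact set. By Lemma~3 its kernel converges pointwise, with a uniform polynomial bound. It therefore converges in Hilbert-Schmidt norm between powers of $\Lambda^{-1}$, and so do its commutators with $\Lambda$. This gives the statement for the fields. $\square$

\subsection{The null-plane gauge}

The first-order term of $S^0(g)$ contains $B$ instead of $A$. By Eq.~\eqref{A} and current conservation,
\begin{equation}\label{Wv}
\int d^4x\,g\,j^aA_a=\int d^4x\,g\,j^aB_a-\int dt\,g'(t)\,W(t)\ ,\qquad W(t)=\int d^3\bm x\,j^+\phi\ .
\end{equation}
The kernel of $W$ is a delta function times a polynomially bounded function, and each of its terms both emits and absorbs. By Eq.~\eqref{fiber}, $W$ is regular.

We treat $iW$ as a second vertex, with its own switching function $h(t)$. For the distributions without $W$ we keep those of Lemma~4. All the others are constructed by Lemma~1, by induction on the total order. This gives a causal and unitary series $\mathbb S(g,h)$ that fixes $\Omega$, with $\mathbb S(g,0)=S^0(g)$. We define
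\begin{equation}\label{SNP}
S(g)=\mathbb S(g,-eg')\ .
\end{equation}
It is causal because $g'$ depends locally on $g$. By Eq.~\eqref{Wv}, its first-order distribution is the one required in Eq.~\eqref{S}.

Let now $g=1$ on an open interval $I$, and let $f$ be supported in the slab $x^+\in I$. Write $-eg'=h_++h_-$, with $h_+$ later and $h_-$ earlier than $I$. The source never meets a vertex $W$ at equal times, so no further normalization is involved. Causality, in the form \eqref{three}, dictates that the scattering operator with source is
\begin{equation}
\mathbb S(g,h_+)\,\big[1+i\Phi_g^0(f)\big]\,\mathbb S(g,0)^{-1}\,\mathbb S(g,h_-)\ .
\end{equation}
The interacting fields of the null-plane theory, defined as in Eq.~\eqref{bog}, are therefore
\begin{equation}\label{U}
\Phi_g(f)=U^{-1}\Phi_g^0(f)\,U\ ,\qquad U=\mathbb S(g,0)^{-1}\mathbb S(g,h_-)\ ,\qquad U\Omega=\Omega\ .
\end{equation}

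\subsection{Equivalence with instant dynamics}

\textbf{Theorem 1:} \emph{Let $0<\mu<m$, and fix a normalization of instant QED that satisfies (a) and (b). The series \eqref{SNP} acts on the dense domain $\mathcal D$ of the physical Fock space and has the null-plane gauge coupling \eqref{H1} as its first order. At all orders it is translation invariant, unitary and causal in $x^+$, and it leaves $\Omega$ invariant. Apart from terms that contain derivatives of $g$, its numerical distributions are those of the Feynman gauge. If $g=1$ on an open interval $I$ and $f_1,\ldots,f_k$ have compact supports in the slab $x^+\in I$, then at all orders}
\begin{equation}\label{main}
\big(\Omega,\Phi_{1,g}(f_1)\cdots\Phi_{k,g}(f_k)\,\Omega\big)=\mathscr W(f_1,\ldots,f_k)\ .
\end{equation}

\emph{Proof:} Only Eq.~\eqref{main} remains to be shown. By Eq.~\eqref{U} and Lemma~4, its left-hand side is the limit of the covariant expectation value with $G_\epsilon=g(t)u(\epsilon\bm x)$. Its right-hand side is the limit with $\widetilde G_\epsilon=\gamma(\epsilon t)u(\epsilon\bm x)$, where $\gamma\in C_c^\infty(\mathbb R)$ equals one near zero.

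For small $\epsilon$ these two functions agree on the slab. Let $\delta_\epsilon$ be the part of $\widetilde G_\epsilon-G_\epsilon$ that is earlier than the slab. By causality,
\begin{equation}
\Phi^c_{\widetilde G_\epsilon}(f_i)=U_\epsilon^{-1}\Phi^c_{G_\epsilon}(f_i)\,U_\epsilon\ ,\qquad
U_\epsilon=S^c(G_\epsilon,0)^{-1}S^c(G_\epsilon+\delta_\epsilon,0)\ .
\end{equation}
Both $G_\epsilon$ and $G_\epsilon+\delta_\epsilon$ satisfy Eq.~\eqref{slow}. By temperedness, all the operators involved grow at most like a power of $1/\epsilon$ on $\mathcal D$. Eq.~\eqref{vac} then gives $U_\epsilon\Omega=c_\epsilon\Omega+O(\epsilon^\infty)$, and unitarity gives $|c_\epsilon|^2=1+O(\epsilon^\infty)$. The two expectation values thus differ by $O(\epsilon^\infty)$. $\square$

That a change of switching function acts on local fields by conjugation is the known algebraic adiabatic limit \cite{BF,DF}. When the switching is done in the time $x^0$, the vacuum changes and has to be reconstructed by a further limit \cite{FL}. In the time $x^+$ it does not change, however thin the slab and however fast the switching.

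Since $I$ is arbitrary, Eq.~\eqref{main} gives all the Wightman functions of $B$, $\Psi$ and $\overline\Psi$, and with them the scattering amplitudes that they determine. The result does not depend on the choices made in Lemma~1, which affect only $U$. At second order, the terms of $S(g)$ without derivatives of $g$ contain the Feynman-gauge photon propagator, the covariant electron propagator and the covariant vacuum polarization. These are the three results of Ref.~\cite{AP1}, here with a photon mass.

\section{Scattering processes and normalization}\label{sec:norm}

In this section $0\leq\mu<m$. The coupling $j^aA_a$ is not a Lorentz scalar, so covariance cannot be demanded of the transition distributions themselves. We shall show that it is enough to demand it of a few amplitudes.

\subsection{Admissible normalization terms}

A normalization term supported on the $x^-$-axis is a polynomial in the transverse momenta, with arbitrary distributions of the longitudinal momenta as coefficients \cite{AP1}. Light-front power counting \cite{Wilson} gives transverse dimension one to each physical field and four to the Hamiltonian density. This leads to the following class.

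\textbf{Definition:} \emph{An admissible vertex $V$ is a Hermitian sum of normally ordered terms with $N=2$, $3$ or $4$ legs, each of which both emits and absorbs. In the light-front helicity basis, and with the measures $d\Gamma$, their kernels are $\delta^3(\bm P_{\rm out}-\bm P_{\rm in})\,v$. Here $v$ is a polynomial of degree at most $4-N$ in the transverse momenta, whose coefficients are arbitrary distributions of the longitudinal momenta. Moreover, $V$ conserves charge and transforms like $H_1$ under the stability group of the null plane, charge conjugation, the reflection of one transverse axis and the antiunitary inversion $x\to-x$.}

The vertex $H_1$ is admissible. Its kernels, which we call $w$, are proportional to $\overline u\slashed\varepsilon u$ and its crossed forms. They have degree one, because the spinor matrix elements of $\gamma^+$ and $\gamma^\perp$ have degrees zero and one \cite{LB}. The two instantaneous vertices of Kogut and Soper, which are the normalization terms found in Ref.~\cite{AP1}, are admissible too.

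The degree has to be counted on the full kernel, spinors included. The Fermi coupling $\no{j^aj_a}$ has a numerical distribution of singular order zero, so it passes the criterion used for M{\o}ller scattering in Ref.~\cite{AP1}. It is also Lorentz invariant, so uniqueness cannot hold under that criterion. Its kernel has degree two, and it is not admissible.

Suppose that the induction is run twice with the same splitting prescription and with different admissible normalization terms. Let $n\geq2$ be the first order at which these differ. The coefficients of $e^n$ and $e^{n+1}$ in $S(g)$ then differ by
\begin{align}
\Delta S_n&=-i\int dt\,g^n\,V_n(t)\ ,\nonumber\\
\Delta S_{n+1}&=-\int dt\,ds\,g(t)^ng(s)\,T\big(V_n(t)H_1(s)\big)-i\int dt\,g^{n+1}V_{n+1}(t)\ ,\label{dS}
\end{align}
with $V_n$ and $V_{n+1}$ admissible. Of the prescription we assume only that it splits tree graphs with the step function in $x^+$ when the exchanged $q_-$ is not zero, as the formulas of Ref.~\cite{AP1} do.

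By its kinematical symmetries, the two-leg part of $V_n$ is a constant for each species and helicity, that is, a shift of the squared masses. It vanishes if the masses are kept fixed. A connected term of Eq.~\eqref{dS} with four or five legs has at most one contraction. For $g\to1$, the connected $2\to2$ and $2\to3$ amplitudes therefore change by the tree expressions
\begin{equation}\label{dM}
\Delta\mathcal M_n=v_n\ ,\qquad
\Delta\mathcal M_{n+1}=v_{n+1}+\sum_{\rm channels}\frac{v_n\cdot w+w\cdot v_n}{q^2-m_q^2}\ .
\end{equation}
Here $q$ is the exchanged momentum, oriented so that $q_->0$, and $m_q$ is the mass of the exchanged particle. The dot denotes the sum over its helicity, with the usual fermion signs. We use Eq.~\eqref{dM} only where no $q_-$ and no denominator vanishes, and there it is meaningful for $\mu=0$ as well.

\textbf{Theorem 2:} \emph{Let $V_n$ and $V_{n+1}$ be admissible, and let $V_n$ have no two-leg part. If the $2\to2$ and $2\to3$ amplitudes \eqref{dM} are Lorentz invariant, then}
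\begin{equation}
V_n=c\,H_1\ ,\qquad c\in\mathbb R\ ,
\end{equation}
\emph{and for Compton scattering $\Delta\mathcal M_{n+1}=2c\,\mathcal M_B$, where $\mathcal M_B$ is the Born amplitude. Consequently, in a given prescription, at most one sequence of admissible normalization terms yields Lorentz-invariant amplitudes with given masses and charge.}

The charge may be defined by the Compton amplitude at any one configuration with $\mathcal M_B\neq0$. The last sentence of the theorem then follows from the first: equal charges give $c=0$, so there is no first order at which the two sequences differ. No crossing relation between the different channels of $V_n$ is assumed. The proof occupies the rest of this section.

\subsection{Lorentz invariance on the energy shell}

Give each leg the variables $\beta=p_-$ and $z=p^1+ip^2$ and its helicity $h$, all with reversed signs for absorbed particles. Thus $\sum\beta_a=\sum z_a=0$, and the energy shell is
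\begin{equation}
E=\sum_a\frac{z_a\bar z_a+m_a^2}{2\beta_a}=0\ .
\end{equation}
Invariance under the stability group means that a kernel is homogeneous of degree zero in the $\beta$'s, is unchanged by $z_a\to z_a+\beta_ab$, and is annihilated by $J=\sum_a(z_a\partial_{z_a}-\bar z_a\partial_{\bar z_a}+S_a^3)$. The two remaining Lorentz generators \cite{LeutwylerStern} can be combined into
\begin{align}
M&=\sum_a\left[\frac{z_a\bar z_a+m_a^2}{\beta_a}\,\partial_{\bar z_a}+z_a\Big(\partial_{\beta_a}-\frac{S_a^3}{\beta_a}\Big)+\frac{m_aS_a^+}{\beta_a}\right] ,\nonumber\\
\overline M&=\sum_a\left[\frac{z_a\bar z_a+m_a^2}{\beta_a}\,\partial_{z_a}+\bar z_a\Big(\partial_{\beta_a}+\frac{S_a^3}{\beta_a}\Big)-\frac{m_aS_a^-}{\beta_a}\right] ,\label{M}
\end{align}
where $S^3$ and $S^\pm$ are the standard spin matrices. They satisfy $[M,\overline M]=0$. The transverse reflection acts by $z\leftrightarrow\bar z$, $S^3\to-S^3$ and $S^\pm\to-S^\mp$, and it exchanges $M$ and $\overline M$.

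We call a polynomial kernel $v$ \emph{invariant} if $Mv$ and $\overline Mv$ are divisible by $E$. This makes sense even when the shell has only complex points, with $z$ and $\bar z$ independent. The kernels $w$ are invariant. Indeed, they are Lorentz scalars except for changes of $\varepsilon$ by multiples of $k$, and $\overline u\slashed ku$ is proportional to $E$. We need three elementary remarks.

(i) For a process $2\to k$, the equation $\delta(E)v=0$ at real momenta implies that $E$ divides $v$. To see this, divide $v$ by $E$ with respect to one component of the relative transverse momentum of the incoming pair. The remainder is linear in that component. It vanishes at two distinct real roots for an open set of the other variables, so it is zero.

(ii) For a vertex $1\to k$, a linear change of the relative transverse momenta, smooth in $\beta$, turns $E$ into a nonvanishing multiple of $y^2+1$, with $y\in\mathbb C^{2k-2}$. This holds because no decay is possible. For four massless photons one obtains $y^2$ in four variables instead. All these polynomials are irreducible. Hence a kernel that vanishes on an open piece of the complex shell, near each value of $\beta$, is divisible by $E$. For distributional coefficients one first smears in $\beta$ at fixed $y$.

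(iii) Suppose that $\Delta\mathcal M_{n+1}$ is Lorentz invariant. Multiplying it by all its denominators, which are Lorentz scalars, and using (i), we obtain an invariant polynomial. Restrict it to $q^2=m_q^2$ for one channel, that is, to the product of the complex shells of two vertices. In the cases below, each of the other denominators pairs a leg of one vertex with a leg of the other. It then depends on their relative azimuth and is nonzero on a dense open set, so it can be divided out. Thus $M$ and $\overline M$ annihilate the numerator of that channel on the product of the shells. They act on its two factors by Leibniz's rule, because the helicity sum is invariant.

Residues at complex momenta were used as a consistency test for covariant amplitudes in Ref.~\cite{BC}. Here they serve to prove that the vertices are covariant in the first place.

\subsection{M{\o}ller scattering and the other contact terms}

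\textbf{Lemma 5:} \emph{Let $v$ be an invariant kernel with three or four legs, on an open set of longitudinal momenta. If $v$ does not depend on the transverse momenta, it vanishes.}

\emph{Proof:} $Mv$ and $\overline Mv$ have degree at most one and are divisible by $E$, so they vanish. Their linear terms give, for every pair of legs,
\begin{equation}
(\partial_{\beta_a}-\partial_{\beta_b})v_h=\pm\Big(\frac{h_a}{\beta_a}-\frac{h_b}{\beta_b}\Big)v_h\ ,
\end{equation}
with both signs. Hence $v_h$ is locally constant, and it vanishes unless all the helicities are zero. That case occurs only for massive photons. The component of $Mv$ with a single helicity $h_a=1$ is then $\sqrt2\,\mu\,v_{0\cdots0}/\beta_a$, so $v_{0\cdots0}=0$ as well. $\square$

Applied to $\Delta\mathcal M_n$, the lemma shows that \emph{all the $2\to2$ kernels of $V_n$ vanish}.

\subsection{Compton scattering}

We turn to the three-leg part of $V_n$. Charge conjugation forbids a vertex with three photons and relates $e^+\to e^+\gamma$ to $e^-\to e^-\gamma$. There remain the kernels of $e^-\to e^-\gamma$ and $\gamma\to e^-e^+$, together with their adjoints, which we mark with a tilde.

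\textbf{Lemma 6:} \emph{Under the hypotheses of Theorem~2, these two kernels are invariant.}

\emph{Proof:} Consider $e^-(p)\,\gamma(k)\to e^-(p')\,\gamma(k')$. The first kernel occurs in the direct channel. The second occurs in the crossed channel when $(p-k')_-<0$. In both cases the exchanged particle is a fermion. Calling the kernel $v$, we obtain from (iii)
\begin{equation}\label{res}
(Mv)\cdot\widetilde w+w\cdot(M\widetilde v)=0\ .
\end{equation}

Go to a frame with $q_\perp=0$. Regard the values of $\widetilde w$ on its shell, at fixed $\beta$, as vectors in the helicity space of the exchanged particle. They span that space. Indeed, their span is stable under $S^3$ by rotation invariance, and every helicity occurs in some nonzero component. The same is true of $w$.

We can therefore solve Eq.~\eqref{res} for $Mv$, smearing over the longitudinal momenta of the other vertex. The result is $Mv=Yw$ on the shell, with a unique matrix $Y$ that acts on the exchanged leg and depends only on its $\beta$. Since $M$ raises $J$ by one and has degree $-1$ in $\beta$, we must have $Y=\alpha S^+/\beta$ with a constant $\alpha$. Both $Mv$ and $Yw$ are unchanged by $z_a\to z_a+\beta_ab$, so the relation holds in every frame. Together with its reflected form, it reads
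\begin{equation}
Mv=\alpha\,\frac{S^+}{\beta}\,w\ ,\qquad \overline Mv=-\alpha\,\frac{S^-}{\beta}\,w\ .
\end{equation}
Eq.~\eqref{M} gives $[M,S^-/\beta]=[\overline M,S^+/\beta]=2mS^3/\beta^2$. Since $w$ is invariant, on the shell
\begin{equation}
0=[M,\overline M]\,v=-\frac{4m\alpha}{\beta^2}\,S^3w\ .
\end{equation}
For spin $1/2$ the matrix $S^3$ is invertible, so $\alpha=0$. $\square$

The next step follows the light-front method for cubic vertices of Bengtsson, Bengtsson and Brink \cite{BBB} and Metsaev \cite{Metsaev}; see Ref.~\cite{Serrani} for massless quartic vertices. We give the short calculation for our case.

\textbf{Lemma 7:} \emph{In each of the two channels, an admissible invariant kernel is a constant multiple of $w$.}

\emph{Proof:} Let the legs $1$ and $2$ be the fermions and $3$ the photon, and put $K=\beta_1z_2-\beta_2z_1$. By the stability group and the bound on the degree, $v_h$ is proportional to $\overline K$, $1$ or $K$ when $\sum h_a$ is $1$, $0$ or $-1$, respectively, and it vanishes otherwise.

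The components of $Mv$ with $\sum h_a=-1$ are multiples of $K^2$, and those of $\overline Mv$ with $\sum h_a=1$ are multiples of $\overline K^2$. They are divisible by $E$ only if they vanish. Since $\sum z_a\partial_{\beta_a}K=0$, these equations give
\begin{equation}
v_h=c_hK\prod_a\beta_a^{h_a}\quad\Big(\sum h_a=-1\Big)\ ,\qquad
v_h=c_h\overline K\prod_a\beta_a^{-h_a}\quad\Big(\sum h_a=1\Big)\ ,
\end{equation}
with constants $c_h$ and fixed branches of the square roots. The reflection determines $c_{-h}$ from $c_h$. The component $(\frac12,\frac12,1)$ of $Mv$ gives
\begin{equation}\label{rel}
m\,(c_{-+,1}+c_{+-,1})+\sqrt2\,\mu\,c_{++,0}=0\ ,
\end{equation}
where the signs denote the fermion helicities. If $\mu=0$, all the constants are thus determined by $c_{+-,1}$.

If $\mu>0$, consider also $h=(\frac12,-\frac12,0)$. Put $x=\beta_1/\beta_3$ and $\rho=\beta_1^{1/2}\beta_2^{-1/2}$, so that $\rho^2=-x/(1+x)$. This component of $Mv$ and of $\overline Mv$ gives
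\begin{equation}
\frac{d}{dx}\frac{v_h}{\rho}=-\frac{m\,c_{--,0}}{x^2}-\sqrt2\,\mu\,c_{+-,-1}\ ,\qquad
\frac{d}{dx}(\rho\,v_h)=\frac{m\,c_{++,0}}{(1+x)^2}+\sqrt2\,\mu\,c_{+-,1}\ .
\end{equation}
Hence $v_h/\rho$ and $\rho v_h$ are rational functions of $x$, and the second is $\rho^2$ times the first. Comparing their terms of order $x$ at infinity, we find $c_{+-,1}=c_{+-,-1}$. With the reflection and Eq.~\eqref{rel}, all the constants are again determined by $c_{+-,1}$.

If $c_{+-,1}=0$, the kernel has degree zero and vanishes by Lemma~5. The solutions therefore form a space of dimension at most one, and $w$ belongs to it. $\square$

Let $c$ and $c'$ be the constants for $e^-\to e^-\gamma$ and $\gamma\to e^-e^+$. They are real, because the inversion $x\to-x$ is antiunitary and preserves each channel of $H_1$. We now show that they are equal.

Write $\mathcal M_B=\mathcal M_s+\mathcal M_u+\mathcal M_0$. The first two terms are the direct and the crossed pole terms, each of the form $w\cdot\widetilde w/(q^2-m^2)$. The last collects the instantaneous terms $\overline u\slashed\varepsilon'\gamma^+\slashed\varepsilon u/2q_-$. It has degree zero, because $(\gamma^+)^2=0$. Eq.~\eqref{dM} now gives
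\begin{equation}\label{compton}
\Delta\mathcal M_{n+1}-2c\,\mathcal M_B=v_{n+1}-2c\,\mathcal M_0+
\begin{cases}0\ ,&(p-k')_->0\ ,\\ 2(c'-c)\,\mathcal M_u\ ,&(p-k')_-<0\ .\end{cases}
\end{equation}
The left-hand side is Lorentz invariant. In the first region it has degree zero, so it vanishes there by Lemma~5.

Every configuration can be taken into the first region by a Lorentz transformation. Otherwise $k'-p$ would lie in the closed forward cone, and $k'=p+(k'-p)$ would have mass at least $m>\mu$. Hence Eq.~\eqref{compton} vanishes in the second region too. There $\mathcal M_u$ has a nonzero residue, by the spanning property used in Lemma~6, and the other terms are polynomials. We conclude that $c'=c$. Thus \emph{the three-leg part of $V_n$ is $cH_1$, and $\Delta\mathcal M_{n+1}=2c\,\mathcal M_B$.}

\subsection{Production processes}

It remains to treat the kernels $v$ of $V_n$ for transitions $a\to b_1b_2b_3$, and their adjoints. Produce the particle $a$ through $H_1$: from $e^\pm\gamma$ if $a=e^\pm$, and from $e^-e^+$ if $a=\gamma$. In the resulting $2\to3$ amplitude \eqref{dM}, the numerator of the direct channel is the single term $v\cdot\widetilde w$. Since the $2\to2$ kernels of $V_n$ vanish, every other channel pairs one incoming with one outgoing particle. For any longitudinal momenta of $v$, those of the incoming pair can be chosen so that no $q_-$ vanishes. Remark (iii) then gives
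\begin{equation}
(Mv)\cdot\widetilde w=0=(\overline Mv)\cdot\widetilde w\ .
\end{equation}
The values of $\widetilde w$ span the helicity space of $a$, by the argument given in Lemma~6. For a massive photon, the helicity zero occurs through $\varepsilon_0$ in Eq.~\eqref{pol}. Hence $v$ is invariant, by (ii). It has degree zero, so it vanishes by Lemma~5, and its adjoint vanishes with it. This completes the proof of Theorem~2. $\square$

\section{Conclusions}\label{sec:concl}

The second-order equivalence of Ref.~\cite{AP1} extends, with a photon mass, to all orders. The null-plane scattering operator exists on the physical Fock space and leaves the vacuum invariant, and its fields have the covariant Wightman functions wherever the coupling is fully switched on. No zero-mode states have to be added. All the covariant graphs with external legs are retained, including those concentrated at vanishing internal $p_-$. Since Eq.~\eqref{main} holds for every $0<\mu<m$, any quantity defined from these functions by the limit $\mu\to0$ exists in one form of dynamics exactly when it exists in the other, with the same value.

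We have also seen that the arbitrary functions of $p_-$ in the normalization terms carry no physical freedom. Within transverse power counting, and at fixed masses, the only change compatible with Lorentz invariance of the $2\to2$ and $2\to3$ amplitudes is a change of the charge. In particular, every nonzero admissible modification of the solution of Theorem~1 changes a mass, changes the charge or breaks Lorentz invariance.

The scope of these results is the following. In Theorem~1 the comparison is made through the Wightman functions; we have not proved that the operator $S(g)$ itself converges as $g\to1$. The instantaneous terms that multiply derivatives of $g$ are not claimed to be admissible, although by Eq.~\eqref{main} they have no effect on the Wightman functions. Theorem~2 compares solutions that differ by admissible terms. It does not cover the transversely nonlocal counterterms that a cutoff on $p_-$ may require \cite{Wilson}.

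Two continuations seem natural. One is a construction directly at $\mu=0$, which by Sec.~\ref{sec:fields} must modify either the Fock representation or the switching. The other is a comparison with the loop-level study of string-localized massive QED announced in Ref.~\cite{Rehren}.

\end{document}
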